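# Multiple-Knapsack Secretary Through Bagging

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the knapsack secretary problem with several knapsacks and, more generally, the generalized assignment problem (GAP) in random order. If all items have the same size and $k$ of them fit, the best competitive ratio is $1-\Theta(1/\sqrt k)$ (Kleinberg; SODA 2005). For different sizes, ratios tending to $1$ have been known only when every item is small relative to a single knapsack (Kesselheim et al.; STOC 2014). Without this assumption, the known guarantee for GAP is about $1/6.52$ (Klimm and Knaack; 2025), regardless of how many identical knapsacks are available.

Our main result is that Kleinberg's bound holds for arbitrary sizes. With $m$ identical knapsacks, the optimal competitive ratio is $1-\Theta(1/\sqrt m)$. More generally, it is $1-\Theta(1/\sqrt k)$ for GAP, where $k$ is the largest number such that every type of bin has room for $k$ items of the maximum size. The constants are independent of the number of items, sizes, and types.

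Our algorithm cuts the bins into slots whose sizes it learns by *bagging*, that is, by averaging optimal packings of random subsets of the items seen so far. Using hypercontractivity, we show that these slots suit the future items, however unstable the optimal packing is.

## 1 Introduction

The secretary problem asks for the best of $n$ candidates who appear in uniformly random order and must each be accepted or rejected on the spot. The optimal success probability tends to $1/e$ [10, 17]. In the value setting, the candidates, or items, carry nonnegative profits, and several of them may be accepted subject to a constraint. An algorithm is $\rho$-competitive if its expected profit is always at least $\rho$ times the offline optimum.

Two benchmarks guide much of the work on such problems. The first is the ratio $1/e$, which is now known to be achievable under every matroid constraint [12]. The second concerns large capacities. If any $k$ items may be accepted, Kleinberg [15] showed that the optimal ratio is $1-\Theta(1/\sqrt k)$.

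The knapsack secretary problem [5] asks how much of this survives when items have sizes. Abels, Ladewig, Schewior, and Stinzendörfer [1] matched the first benchmark for sizes $1$ and $2$ and capacity $2$, and they asked about the general case. Garbea, Patel, and Pountourakis [11] and Balkanski, Chatzitheodorou, Fotakis, and Tolias [6] recently showed that $1/e$ is impossible in general.

For the second benchmark, capacity can be large in two ways. There may be one knapsack that is much larger than every item, a case settled by Kesselheim, Radke, Tönnis, and Vöcking [14]. Or there may be many knapsacks, each comparable in size to an item, as in a pool of identical servers where one job can take half a server. The algorithm then has to learn both which items to accept and how to combine them. To our knowledge, no ratio tending to $1$ was known in this case, even for identical knapsacks.

We settle this case, together with all mixtures of the two. Up to a constant factor in the loss, the optimal ratio is that of Kleinberg's problem.

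### 1.1 Related Work

Babaioff et al. [5] give a $1/(10e)$-competitive algorithm for one knapsack. The ratio was improved to $1/8.06$ [14], to $1/6.65$ [3], and most recently to $1/5.59$ [6]. No algorithm achieves $0.36438$ [11].

In GAP there are several bins, and the size and profit of an item depend on the bin. Kesselheim et al. [14] give the first constant ratio in random order, later improved to $1/6.99$ [3, 20] and to $(1-\ln 2)/2\approx 1/6.52$ [16]. The packing-LP algorithm of [14] has ratio $1-O(1/\sqrt q)$ for GAP if no item takes more than a $1/q$ fraction of a bin. None of these guarantees improves when bins are replicated. In adversarial order, replication cannot give a ratio near $1$: even if profits equal sizes, the optimal ratio for many knapsacks tends to $1/(1+\ln 2)$ [7].

The closest work on large items concerns bin packing, where every item must be packed and the number of bins is minimized. Rhee and Talagrand [22] obtain additive error $O(\sqrt n\log^{3/4}n)$ for i.i.d. sizes. Liu and Li [18] obtain $O(\sqrt n)$ for known $n$, also in random order; see [4, 24] for further results. The idea of packing earlier items as placeholders for later ones comes from this literature. There, however, no items have to be selected and there are no profits. An additive bound on the number of unplaced items does not suffice for us, since a single item may carry almost all of the profit.

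Bagging is due to Breiman [9]. Soloff, Barber, and Willett [23] show that it makes any learning algorithm with bounded outputs stable, and this principle underlies our structural lemma. We also use phases of doubling length as in [2, 15], the re-solving technique and backward analysis of [14], and the iterated rounding of Karmarkar and Karp [13].

### 1.2 Our Contribution

Suppose that type $b$ consists of $m_b$ identical bins and that no item takes more than a $1/q_b$ fraction of such a bin. The choice $q_b=1$ is always allowed. Let $k_b=m_bq_b$. We give an online algorithm whose expected profit is at least
$$\sum_b\Big(1-\frac{640}{\sqrt{k_b}}\Big)\,v_b(\mathsf{OPT}),$$
where $v_b(\mathsf{OPT})$ is the profit that the optimum collects in bins of type $b$. With $k=\min_b k_b$, the competitive ratio is $1-O(1/\sqrt k)$, and this is optimal for every collection of bins. The case $m_b=1$ recovers the known bound for small items. The case $q_b=1$ covers arbitrary sizes.

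With large items, it is not enough to control the accepted volume. Nor can sizes be rounded to a fixed grid, since the optimum may depend on exact fits between arbitrarily many different sizes. A natural approach is to pack the items seen so far optimally and to reserve, for later items, *slots* of the sizes that occur in this packing. The difficulty is overfitting. The optimal packing can change completely when one item is added, and the slots of all types are chosen together.

Our key observation is that averaging removes this difficulty. We take the average of the optimal packings of random subsets of the sample. A sample item $i$ then contributes a slot with weight $f_i$, the probability that $i$ is packed when it is added to such a subset. The same number is defined for future items, and it does not depend on whether $i$ itself is in the sample. Supply and demand therefore agree in expectation. The number $f_i$ does depend on all other items, but subsampling damps this dependence. A Fourier argument shows that supply and demand differ no more than a sum of independent variables would, simultaneously for all size thresholds.

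We then show that $r$ extra slots per type reduce every error to an $O(1/r)$ fraction of the profit, whatever the profits are. These slots use an $r/k$ fraction of the capacity, which leads to the choice $r\approx\sqrt k$.

Our result does not improve the constant for a single knapsack with arbitrary sizes. We have not optimized constants, and we do not consider running time.

## 2 Preliminaries

Let $\mathcal I=\{1,\dots,n\}$ be the set of items. There are finitely many *types* $b$. Type $b$ consists of $m_b$ bins of capacity $1$ and comes with an integer $q_b\ge1$. For each type $b$, item $i$ has a profit $v_{ib}\ge0$ and a size $s_{ib}\in(0,1/q_b]$. A *packing* puts each item into at most one bin so that the sizes in every bin sum to at most $1$. An item that is not allowed in type $b$ is modeled by $v_{ib}=0$ and is discarded whenever it would be placed there. We set $k_b:=m_bq_b$ and $k:=\min_b k_b$.

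An online algorithm knows $n$ and the numbers $m_b,q_b$. The items arrive in uniformly random order. Each reveals its sizes and profits and must be packed or rejected irrevocably. By drawing $n$ uniform numbers in $[0,1]$ and assigning them to the arrivals in increasing order, we may assume that the items have independent uniform arrival times. A *$p$-sample* of a set contains each element independently with probability $p$.

A *fractional assignment* of $A\subseteq\mathcal I$ is a vector $y\ge0$ with $\sum_b y_{ib}\le1$ for $i\in A$ and $y_{ib}=0$ for $i\notin A$. We write $v_b(y):=\sum_i v_{ib}y_{ib}$.

**Definition 1 (Profile).** A *profile* for type $b$ is a function on $(0,1/q_b]$ of the form $\mu(x)=\sum_{\sigma\ge x}w_\sigma$, for finitely many sizes $\sigma\in(0,1/q_b]$ with weights $w_\sigma>0$. Its volume is $\mathrm{vol}(\mu):=\sum_\sigma w_\sigma\sigma=\int\mu$. The *demand* of a fractional assignment $y$ in type $b$ is the profile
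$$d_b^y(x):=\sum_{i:\,s_{ib}\ge x}y_{ib}.$$
We say that $y$ *fits* the profiles $(\mu_b)_b$ if $d_b^y\le\mu_b$ pointwise for all $b$.

We identify an integer-valued profile with the multiset of $w_\sigma$ *slots* of each size $\sigma$. In particular, the constant function $r$ stands for $r$ slots of size $1/q_b$.

**Definition 2 (Cost).** A *configuration* is an integer profile of volume at most $1$. The *cost* of a profile $\mu$ is
$$\mathrm{cost}(\mu):=\min\Big\{\sum_C\lambda_C:\ \lambda\ge0,\ \sum_C\lambda_C\,C\ge\mu\Big\},$$
where $C$ ranges over configurations.

It suffices to use configurations whose sizes occur in $\mu$ and to impose the inequality at these sizes. Hence this is a finite linear program with one constraint per size of $\mu$. The following facts are immediate.

**Observation 1.** *The cost is monotone, subadditive, and positively homogeneous. It satisfies $\mathrm{vol}(\mu)\le\mathrm{cost}(\mu)$ and $\mathrm{cost}(r)\le r/q_b$. The demand of a packing in type $b$ has cost at most $m_b$.*

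Whenever an algorithm optimizes over a polytope, it takes the optimal solution of least Euclidean norm. This solution is unique and so does not depend on the order in which the items arrived.

## 3 Learning Slots from a Sample

In this section, we show how to choose slots from a sample and how to pack them into bins. We begin with two lemmas that turn deviations in the number of items into losses of profit.

**Lemma 1.** *Let $y$ be a fractional assignment and $(\mu_b)_b$ be profiles. For $z\ge0$, let*
$$e_b(z):=\max_x\Big(\sum_{i:\,v_{ib}>z,\ s_{ib}\ge x}y_{ib}-\mu_b(x)\Big)^+ .$$
*There is a fractional assignment $y'\le y$ that fits $(\mu_b)_b$ and satisfies $v_b(y')\ge v_b(y)-\int_0^\infty e_b(z)\,dz$ for all $b$.*

*Proof.* Fix $b$ and start with $y'_{ib}=0$ for all $i$. Go through the items by non-increasing $v_{ib}$, and raise $y'_{ib}$ as far as possible subject to $y'_{ib}\le y_{ib}$ and $d_b^{y'}\le\mu_b$.

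Consider the moment at which exactly the items in $P:=\{i:v_{ib}>z\}$ have been processed. For each $i\in P$ with $y'_{ib}<y_{ib}$, the constraint $d_b^{y'}(x_i)\le\mu_b(x_i)$ became tight for some $x_i\le s_{ib}$, and it is still tight. If there is such an item, let $x$ be the smallest of the $x_i$. All these items have size at least $x$, so
$$\sum_{i\in P}(y_{ib}-y'_{ib})=\sum_{i\in P:\,s_{ib}\ge x}y_{ib}-\mu_b(x)\le e_b(z).$$
If there is no such item, the left-hand side is $0$. Integrating over $z$ gives the claim. ∎

We will combine Lemma 1 with the inequality
$$(a-r)^+\le \frac{a^2}{4r}\qquad(r>0).\tag{1}$$

**Lemma 2.** *Let $y$ be a fractional assignment of $A$ that fits $(\mu_b)_b$, let $A'$ be a $p$-sample of $A$, and let $r_b>0$. There is a fractional assignment $y'$ of $A'$ that fits $(p\mu_b+r_b)_b$ and satisfies $\mathbb E[v_b(y')]\ge(1-1/r_b)\,p\,v_b(y)$ for all $b$.*

*Proof.* Apply Lemma 1 to the restriction of $y$ to $A'$ and the profiles $p\mu_b+r_b$. Fix $b$ and $z$, and list the items with $v_{ib}>z$ by non-increasing size. Let $M$ be the largest absolute value of a partial sum of the independent centered variables $(\mathbf 1_{i\in A'}-p)\,y_{ib}$ in this order. Since $y$ fits $(\mu_b)_b$, we have $e_b(z)\le(M-r_b)^+$. By (1) and Doob's $L^2$ inequality,
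$$\mathbb E[e_b(z)]\le\frac{\mathbb E[M^2]}{4r_b}\le\frac p{r_b}\sum_{i:\,v_{ib}>z}y_{ib}.$$
The integral of the right-hand side over $z$ is $p\,v_b(y)/r_b$, and the restriction has expected profit $p\,v_b(y)$ in type $b$. ∎

### 3.1 Structural Lemma

The next lemma is the core of our analysis. It makes no assumption on the offline rule $\pi$.

**Lemma 3.** *Let $U\subseteq\mathcal I$, and let $\pi(A)$ be a fractional assignment of $A$ for every $A\subseteq U$. Let $S$ be a $1/2$-sample of $U$, let $R:=U\setminus S$, and let $S'$ be a $1/4$-sample of $S$. Define the* bagged profiles
$$\mu_b^S:=4\,\mathbb E\big[d_b^{\pi(S')}\,\big|\,S\big].$$
*For all $r_b>0$, there is a fractional assignment $y$ of $R$, depending on $S$, that fits $(\mu_b^S+r_b)_b$ and satisfies*
$$\mathbb E[v_b(y)]\ge\Big(1-\frac{60}{r_b}\Big)\cdot4\,\mathbb E[v_b(\pi(S'))]\qquad\text{for all }b.$$

For $i\in U$, let $\chi_i:=1$ if $i\in R$ and $\chi_i:=-1$ if $i\in S$. Further, let
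$$f_{ib}:=\mathbb E\big[\pi_{ib}(S'\cup\{i\})\,\big|\,S\big].$$
This is a function of the variables $\chi_j$ with $j\ne i$.

We need two technical lemmas. The first uses Bonami's hypercontractive inequality [8] (see [21, Chapter 9]). It states that, for independent uniform signs $\chi_i$, their products $\chi_Q:=\prod_{i\in Q}\chi_i$, and real numbers $c_Q$,
$$\Big\|\sum_Qc_Q\chi_Q\Big\|_4^2\le\sum_Q3^{|Q|}c_Q^2.\tag{2}$$

**Lemma 4.** *For every type $b$ and every fixed $J\subseteq U$,*
$$\Big\|\sum_{i\in J}\chi_if_{ib}\Big\|_4^2\le3\sum_{i\in J}\mathbb E[f_{ib}].$$

*Proof.* The set $S'$ is a $1/8$-sample of $U$. The variables $\psi_j:=(1-8\cdot\mathbf 1_{j\in S'})/\sqrt7$ are therefore independent with mean $0$ and variance $1$. Their products $\psi_T:=\prod_{j\in T}\psi_j$ form an orthonormal basis for the functions of $S'$. Given $S$, the $\psi_j$ are independent with $\mathbb E[\psi_j\mid S]=\chi_j/\sqrt7$. Hence $\mathbb E[\psi_T\mid S]=7^{-|T|/2}\chi_T$.

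Write $\pi_{ib}(S'\cup\{i\})=\sum_{T\subseteq U\setminus\{i\}}a_{i,T}\psi_T$. This function takes values in $[0,1]$, so Parseval's identity gives
$$\sum_Ta_{i,T}^2\le\mathbb E[\pi_{ib}(S'\cup\{i\})]=\mathbb E[f_{ib}].$$
Moreover, $f_{ib}=\sum_T7^{-|T|/2}a_{i,T}\chi_T$. It follows that $\sum_{i\in J}\chi_if_{ib}=\sum_{Q\neq\emptyset}c_Q\chi_Q$ with
$$c_Q=7^{-(|Q|-1)/2}\sum_{i\in Q\cap J}a_{i,Q\setminus\{i\}}.$$
By the Cauchy–Schwarz inequality,
$$\sum_Q3^{|Q|}c_Q^2\le3\sum_{i\in J}\sum_T(|T|+1)\Big(\frac37\Big)^{|T|}a_{i,T}^2.$$
Since $(\ell+1)(3/7)^\ell\le1$ for all integers $\ell\ge0$, the claim follows from (2). ∎

The second lemma is a special case of a maximal inequality of Móricz [19]. We include the proof.

**Lemma 5.** *Let $X_1,\dots,X_N$ be random variables and $a_1,\dots,a_N\ge0$. Suppose that $\|\sum_{i\in J}X_i\|_4^2\le\sum_{i\in J}a_i$ for every interval $J$ of indices. Then $M:=\max_h|X_1+\dots+X_h|$ satisfies $\mathbb E[M^2]\le40\sum_ia_i$.*

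*Proof.* Let $a:=\sum_ia_i$ and $\beta:=1/(1-2^{-1/4})$, so that $\beta^2<40$. We show $\|M\|_4\le\beta\sqrt a$ by induction on $N$, where $M=0$ for $N=0$.

Choose $h$ such that $\sum_{i<h}a_i\le a/2$ and $\sum_{i>h}a_i\le a/2$. Let $M'$ and $M''$ be the corresponding maxima for the sequences $X_1,\dots,X_{h-1}$ and $X_{h+1},\dots,X_N$. Then $M\le|X_1+\dots+X_h|+\max\{M',M''\}$. By induction,
$$\mathbb E[\max\{M',M''\}^4]\le2\beta^4(a/2)^2.$$
Thus $\|M\|_4\le(1+2^{-1/4}\beta)\sqrt a=\beta\sqrt a$. ∎

We now combine Lemmas 1, 4, and 5.

*Proof of Lemma 3.* For $i\in S$, we have $\mathbb E[\pi_{ib}(S')\mid S]=f_{ib}/4$. Therefore
$$\mu_b^S(x)=\sum_{i\in S:\,s_{ib}\ge x}f_{ib}.\tag{3}$$
Set $\hat y_{ib}:=f_{ib}$ for $i\in R$. Since $\sum_bf_{ib}\le1$, this is a fractional assignment of $R$. As $f_{ib}$ is independent of $\chi_i$,
$$\mathbb E[v_b(\hat y)]=\frac12\sum_{i\in U}v_{ib}\,\mathbb E[f_{ib}]=\mathbb E\Big[\sum_{i\in S}v_{ib}f_{ib}\Big]=4\,\mathbb E[v_b(\pi(S'))].\tag{4}$$

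Let $y$ be obtained by applying Lemma 1 to $\hat y$ and the profiles $\mu_b^S+r_b$. Fix $b$ and $z$, and list the items of $U$ with $v_{ib}>z$ by non-increasing size. This list does not depend on $S$. Let $M$ be the largest absolute value of a partial sum of the variables $\chi_if_{ib}$ along the list. Dropping the items with $v_{ib}\le z$ from (3) shows that $e_b(z)\le(M-r_b)^+$. By (1) and Lemmas 4 and 5,
$$\mathbb E[e_b(z)]\le\frac{\mathbb E[M^2]}{4r_b}\le\frac{30}{r_b}\sum_{i\in U:\,v_{ib}>z}\mathbb E[f_{ib}].$$
By (4), the integral of the right-hand side over $z$ is $(60/r_b)\,\mathbb E[v_b(\hat y)]$. ∎

### 3.2 Packing the Slots

A bagged profile is a fractional combination of configurations, so we still have to pack its slots into actual bins. Recall that Next-Fit keeps one bin open and moves to a new one whenever the next slot does not fit.

**Observation 2.** *Next-Fit packs slots of size at most $1/q$ and total volume $V$ into fewer than $(1+2/q)V+1$ bins.*

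Indeed, for $q\ge2$, every bin but the last has load above $1-1/q$. For $q=1$, any two consecutive bins have total load above $1$.

When there are many bins, we use the method of Karmarkar and Karp [13]. We need its error to decrease with $q$, so we give the proof.

**Lemma 6.** *Let $\mu$ be an integer profile with slots of size at most $1/q$ and $\mathrm{cost}(\mu)\le W$, where $W\ge2q$. Its slots can be packed into at most $\mathrm{cost}(\mu)+80\sqrt{W/q}$ bins.*

*Proof.* Let $L:=\lceil\log_2(W/q)\rceil$. We postpone the slots of size at most $1/W$. The others fall into the classes $(2^{-j}/q,\,2^{1-j}/q]$ for $j=1,\dots,L$. We apply the following round $L$ times, where $\nu$ denotes the current multiset of slots and $V$ its volume.

Sort each class $j$ by non-increasing size and cut it into consecutive groups of $2^{j+1}q$ slots, the last one possibly shorter. A full group has volume in $(2,4]$. Set aside the first group of each class. Round every other slot up to the largest size in its group, and call the result $\nu'$. Each rounded group is dominated by the full group preceding it. Hence $\nu'\le\nu$, and $\nu'$ has at most $V/2$ distinct sizes.

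Take a basic optimal solution $\lambda$ of the linear program defining $\mathrm{cost}(\nu')$. It has at most $V/2$ nonzero entries. Open $\lfloor\lambda_C\rfloor$ bins with configuration $C$, and set
$$\omega:=\sum_C\lfloor\lambda_C\rfloor\, C,\qquad\varphi:=\sum_C(\lambda_C-\lfloor\lambda_C\rfloor)\,C.$$
Go through the slots of $\nu'$ by non-increasing size, and put each into a free position of $\omega$ that is large enough, if there is one. Let $\nu''$ consist of the slots left over.

We claim that $\nu''\le\varphi$. Given $x$ with $\nu''(x)>0$, let $x'$ be the size of the last leftover slot of size at least $x$. When that slot was considered, all $\omega(x')$ positions of size at least $x'$ were taken by slots of size at least $x'$. Therefore
$$\nu''(x)\le\nu'(x')-\omega(x')\le\varphi(x')\le\varphi(x).$$
In particular, $\mathrm{cost}(\nu'')\le\sum_C(\lambda_C-\lfloor\lambda_C\rfloor)$. This sum is at most $V/2$, and it is at most $\mathrm{cost}(\nu)$ minus the number of bins just opened. The next round starts with $\nu''$.

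After $L$ rounds, the remaining multiset $\nu$ has volume at most $W/2^L\le q$, and we have opened at most $\mathrm{cost}(\mu)-\mathrm{cost}(\nu)$ bins. The slots set aside have volume at most $4L^2$. By Observation 2, Next-Fit packs them together with $\nu$ into at most $\mathrm{cost}(\nu)+12L^2+3$ bins.

Finally, undo all rounding and insert the postponed slots, opening a new bin only if none has room. If a bin is opened, all bins but the last have load above $1-1/W$. Their number is then at most $(1+2/W)\mathrm{vol}(\mu)+1\le\mathrm{cost}(\mu)+3$.

In both cases, we use at most $\mathrm{cost}(\mu)+12L^2+3$ bins. The claim follows from $12L^2+3\le80\cdot2^{(L-1)/2}\le80\sqrt{W/q}$. ∎

## 4 Matching Kleinberg's Bound

Lemma 3 shows that the future items can be assigned to the learned slots offline. In this section, we first make such an assignment online and then give the full algorithm.

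### 4.1 First Step: With Given Slots

Suppose that we are given integer profiles $\mu_b$ and integers $r_b\ge1$, and that the items of a fixed set $R$ arrive at independent uniform times in $[0,1]$. For type $b$, we use the slots of $\mu_b+5r_b$. We number them from $1$, starting with the $5r_b$ spare slots of size $1/q_b$ and continuing with the slots of $\mu_b$ by non-increasing size.

An item may *request* a pair $(b,j)$ with $j\ge0$, which refers to slot $5r_b+j$ of type $b$. Define the rates $\lambda_{b0}(u):=r_b/\sqrt u$ and $\lambda_{bj}(u):=1$ for $j\ge1$. For $A\subseteq R$ and $u\in(0,1)$, let $\mathrm{LP}(A,u)$ be the program
$$\begin{aligned}
\max\quad&\sum_{i\in A}\sum_{b,j}\big(1-e^{-r_b(1-u)}\big)\,v_{ib}\,x_{ibj}\\
\text{s.t.}\quad&\sum_{b,j}x_{ibj}\le1&&\text{for all }i\in A,\\
&\sum_{i\in A}x_{ibj}\le u\,\lambda_{bj}(u)&&\text{for all }(b,j),
\end{aligned}$$
where $x\ge0$, and $x_{ibj}=0$ if slot $5r_b+j$ of type $b$ is smaller than $s_{ib}$. We use the same symbol for its value.

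**Algorithm 1 (Filling given slots).** When item $i$ arrives at time $u$:

1. Let $A$ be the set of items that have arrived, including $i$. Let $x$ be the optimal solution of $\mathrm{LP}(A,u)$.
2. Request $(b,j)$ with probability $x_{ibj}$, and reject $i$ with the remaining probability.
3. Put $i$ into the free slot of type $b$ with the largest number not exceeding $5r_b+j$. If there is none, reject $i$.

Slots with smaller numbers are at least as large, so the item always fits into its slot.

**Lemma 7.** *For every fractional assignment $y$ of $R$ that fits $(\mu_b)_b$, the expected profit of Algorithm 1 is at least $\sum_b(1-3/r_b)\,v_b(y)$.*

We first bound the earlier requests. Fix a type $b$ and drop it from the notation. Let $Z_j(u)$ be the number of requests for $j$ made before time $u$. Let $P_j(u)$ be independent Poisson variables with means $\int_0^u\lambda_j$. These means are $2r\sqrt u$ for $j=0$ and $u$ for $j\ge1$.

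**Lemma 8.** *Condition on $A$ being the set of items that arrive before time $u$. Then $\mathbb E[\phi(Z(u))]\le\mathbb E[\phi(P(u))]$ for every bounded non-decreasing function $\phi$.*

*Proof.* We use induction on $a:=|A|$, for all $u$ and $\phi$ simultaneously. The case $a=0$ is clear.

For $a\ge1$, let $\Phi(w):=\mathbb E[\phi(P(w))]$ and $\Phi_j(w):=\mathbb E[\phi(P(w)+\mathbf e_j)]$, where $\mathbf e_j$ is the $j$-th unit vector. Then $\Phi_j\ge\Phi$ and
$$\Phi'(w)=\sum_j\lambda_j(w)\big(\Phi_j(w)-\Phi(w)\big).$$
The last arrival time $w$ of an item of $A$ has density $aw^{a-1}/u^a$. Given $w$, the last item is uniform in $A$. By the constraints of $\mathrm{LP}(A,w)$, it requests $j$ with probability at most $w\lambda_j(w)/a$.

Given $w$, this item, and its request, the other items of $A$ have independent uniform times in $[0,w]$. The induction hypothesis bounds the conditional expectation of $\phi(Z(u))$ by $\Phi_j(w)$ if the request is $j$, and by $\Phi(w)$ if there is no request for this type. Thus
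$$\mathbb E[\phi(Z(u))]\le\int_0^u\frac{aw^{a-1}}{u^a}\Big(\Phi(w)+\frac wa\Phi'(w)\Big)dw=\frac1{u^a}\int_0^u\big(w^a\Phi(w)\big)'\,dw=\Phi(u).\qquad∎$$

**Lemma 9.** *Under the conditioning of Lemma 8, the probability that all $5r$ spare slots are occupied just before time $u$ is at most $e^{-r(1-u)}$.*

*Proof.* Suppose that they are, and let $h\ge0$ be maximal such that slots $1,\dots,5r+h$ are occupied. Slot $5r+h+1$ is free or does not exist. Hence each of these occupants requested some $j\le h$, and
$$Z_0(u)+\sum_{j=1}^h(Z_j(u)-1)\ge5r.\tag{5}$$
The event that (5) holds for some $h$ is increasing in $Z(u)$. By Lemma 8, it suffices to bound its probability with $P(u)$ in place of $Z(u)$.

Let $\theta:=1-u$. Since $e^\theta-1\le\theta+\theta^2$, we have $u(e^\theta-1)\le\theta(1-\theta^2)\le\theta$. Therefore
$$\exp\Big(\theta P_0(u)+\theta\sum_{j=1}^h(P_j(u)-1)\Big)$$
is a nonnegative supermartingale in $h$. Its initial expectation is $\exp(2r\sqrt u\,(e^\theta-1))\le e^{4r\theta}$. By the maximal inequality for such supermartingales, it reaches $e^{5r\theta}$ with probability at most $e^{-r\theta}$. ∎

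*Proof of Lemma 7.* Condition on item $i$ arriving at time $u$ and on the set of earlier items. A request of $i$ for type $b$ can fail only if all spare slots of that type are occupied. By Lemma 9, the expected profit from $i$ is thus at least its contribution to the objective of the linear program solved at time $u$.

Let $A_u$ be a $u$-sample of $R$. Given that $i$ arrives at time $u$, the set of arrived items is distributed as $A_u$ conditioned on $i\in A_u$, an event of probability $u$. Summing over $i$ shows that the expected profit is at least
$$\int_0^1\frac1u\,\mathbb E[\mathrm{LP}(A_u,u)]\,du.$$

By Lemma 2, there is a fractional assignment $y'$ of $A_u$ that fits $(u\mu_b+r_b\sqrt u)_b$ and satisfies
$$\mathbb E[v_b(y')]\ge\Big(1-\frac1{r_b\sqrt u}\Big)u\,v_b(y).$$
It yields a feasible solution of $\mathrm{LP}(A_u,u)$ with $\sum_jx_{ibj}=y'_{ib}$. To see this, distribute the amounts $y'_{ib}$ by non-increasing size over $j=0,1,2,\dots$, filling each capacity $u\lambda_{bj}(u)$ in turn. Since $y'$ fits, no item reaches a slot that is too small.

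The coefficient of $v_b(y)$ in the expected profit is therefore at least
$$\int_0^1\Big(1-e^{-r_b(1-u)}-\frac1{r_b\sqrt u}\Big)du\ge1-\frac3{r_b}.\qquad∎$$

### 4.2 Optimal Algorithm through Bagging

For each $t\in\{1/2,1/4,1/8,\dots\}$, *phase $t$* is the time interval $(t,2t]$. Type $b$ is *active* in this phase if $\sqrt{tk_b}\ge200$. Inactive types are ignored throughout the phase, so only finitely many phases matter. For an active type, set
$$W_b:=tm_b,\qquad r_b:=\big\lceil\sqrt{tk_b}\,\big\rceil,\qquad\eta_b:=\frac{100}{\sqrt{tk_b}}\le\frac12,\qquad\gamma_b:=1-\frac{63}{r_b}>0.$$
For $A\subseteq\mathcal I$, let $\pi(A)$ be the fractional assignment $y$ of $A$ to active types that maximizes $\sum_b\gamma_bv_b(y)$ subject to
$$\mathrm{cost}(d_b^y)\le\frac{(1-\eta_b)W_b}4\qquad\text{for all active }b.\tag{6}$$

**Algorithm 2 (Bagging).** Reject all items until the first phase with an active type. In phase $t$:

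1. Let $S$ be the set of all items that have arrived by time $t$. Compute $\mu_b^S:=4\,\mathbb E[d_b^{\pi(S')}\mid S]$, where $S'$ is a $1/4$-sample of $S$.
2. For each active type $b$, pack the slots of $\lceil\mu_b^S\rceil+6r_b$ into bins of that type.
   - If $W_b\ge2q_b$, use Lemma 6 and fresh bins.
   - Otherwise, use a single run of Next-Fit that continues over all such phases.
3. Rescale the phase to $[0,1]$. Run Algorithm 1 on the items of the phase, with profiles $\lceil\mu_b^S\rceil+r_b$ and parameters $r_b$.

**Theorem 1.** *Algorithm 2 always produces a packing. For every packing $O$, its expected profit is at least*
$$\sum_b\Big(1-\frac{640}{\sqrt{k_b}}\Big)v_b(O).$$
*In particular, it is $(1-640/\sqrt k)$-competitive. Conversely, for every choice of the numbers $m_b$ and $q_b$, every online algorithm has competitive ratio at most $1-\Omega(1/\sqrt k)$.*

*Proof (Algorithm).* We first show that the bins suffice. Fix a phase and an active type $b$, and let
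$$\Delta:=\sqrt{W_b/q_b}=\sqrt{tk_b}/q_b.$$
Then $\eta_bW_b=100\Delta$ and $(6r_b+1)/q_b\le7\Delta$. By (6) and Observation 1, $\mathrm{cost}(\mu_b^S)\le(1-\eta_b)W_b$. The slots of the phase therefore have cost at most $W_b-93\Delta$.

If $W_b\ge2q_b$, Lemma 6 packs them into at most $W_b$ bins. Otherwise $\Delta<\sqrt2$, and their volume $V$ satisfies
$$(1+2/q_b)V\le W_b-93\Delta+2\Delta^2\le W_b.$$
We sum over the phases and apply Observation 2 once, to the whole run of Next-Fit. This shows that fewer than $\sum_ttm_b+1\le m_b+1$ bins of type $b$ are used, that is, at most $m_b$.

We now bound the expected profit of phase $t$. Sums over $b$ range over active types. Let $R$ be the set of items arriving in the phase. Given $S$ and $R$, the slots are fixed, and the rescaled arrival times of $R$ are independent and uniform. Given only $U:=S\cup R$, the set $S$ is a $1/2$-sample of $U$. We may thus apply Lemma 7 to the assignment provided by Lemma 3. Since $(1-3/r_b)(1-60/r_b)\ge\gamma_b$, the expected profit of the phase is at least
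$$4\,\mathbb E\Big[\sum_b\gamma_b\,v_b(\pi(S'))\Big].\tag{7}$$

Without conditioning, $S'$ is a $(t/4)$-sample of $\mathcal I$. Restrict $O$ to the active types and scale its part in type $b$ by $1-2\eta_b$. The resulting fractional assignment fits the profiles $(1-2\eta_b)d_b^O$. Apply Lemma 2 to it with $p=t/4$ and the parameters
$$r_b':=\frac{\eta_btk_b}4=25\sqrt{tk_b}.$$
We obtain a fractional assignment $y'$ of $S'$ with
$$\mathrm{cost}(d_b^{y'})\le\frac t4(1-2\eta_b)m_b+\frac{r_b'}{q_b}=\frac{(1-\eta_b)W_b}4.$$
So $y'$ satisfies (6). By the optimality of $\pi(S')$, the quantity (7) is at least
$$t\sum_b\gamma_b(1-2\eta_b)\Big(1-\frac1{r_b'}\Big)v_b(O)\ \ge\ t\sum_b\Big(1-\frac{264}{\sqrt{tk_b}}\Big)v_b(O).$$

For an inactive type, the factor $1-264/\sqrt{tk_b}$ is negative. The last bound therefore holds with the sum taken over all types, and it holds for every phase. Summing over $t=2^{-j}$ for $j\ge1$, with $\sum_tt=1$ and $\sum_t\sqrt t=1+\sqrt2$, proves the guarantee because $264(1+\sqrt2)<640$. ∎

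*Proof (Impossibility).* Kleinberg [15] shows that no online algorithm for selecting at most $k$ items in random order, with access to their values, has competitive ratio better than $1-\Omega(1/\sqrt k)$. Choose a type $b$ with $k_b=k$. Give every item size $1/q_b$ in this type and profit $0$ in all others. A set of items fits into type $b$ exactly if it has at most $k$ elements, so Kleinberg's bound applies. ∎

For a single type with $q_b=1$, we obtain the following special case.

**Corollary 1.** *The optimal competitive ratio of the knapsack secretary problem with $m$ identical knapsacks and arbitrary item sizes is $1-\Theta(1/\sqrt m)$.*

## 5 Conclusion

We have determined the optimal competitive ratio of random-order GAP up to a constant factor in the loss. It depends only on how many items of the maximum size each type can hold. Thus, although sizes make the secretary problem strictly harder for one knapsack [6, 11], they do not change the rate at which the ratio approaches $1$. The proof uses only that the demand of $O$ in type $b$ has cost at most $m_b$, so the guarantee also holds against the configuration linear program.

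The optimal ratio for a single knapsack remains open, and our bound says nothing for small $k$. It would be interesting to know whether two knapsacks already allow the ratio $1/e$. Another question concerns items that need space in up to $d$ types at once. For one bin per type, the ratio $1-O(\sqrt{(\log d)/k})$ is known [14], and we do not know whether it extends to replicated bins with large items.

## References

[1] A. Abels, L. Ladewig, K. Schewior, and M. Stinzendörfer. Knapsack secretary through boosting. arXiv:2208.05396, 2022.

[2] S. Agrawal, Z. Wang, and Y. Ye. A dynamic near-optimal algorithm for online linear programming. *Oper. Res.*, 62(4), 2014.

[3] S. Albers, A. Khan, and L. Ladewig. Improved online algorithms for knapsack and GAP in the random order model. *Algorithmica*, 83(6):1750–1785, 2021.

[4] N. Ayyadevara, R. Dabas, A. Khan, and K. V. N. Sreenivas. Near-optimal algorithms for stochastic online bin packing. arXiv:2205.03622, 2022.

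[5] M. Babaioff, N. Immorlica, D. Kempe, and R. Kleinberg. A knapsack secretary problem with applications. In *APPROX*, pages 16–28, 2007.

[6] E. Balkanski, J. Chatzitheodorou, D. Fotakis, and T. Tolias. The knapsack secretary problem is strictly harder than the secretary problem. arXiv:2607.22840, 2026.

[7] M. Bienkowski, M. Pacut, and K. Piecuch. An optimal algorithm for online multiple knapsack. arXiv:2002.04543, 2020.

[8] A. Bonami. Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier*, 20(2), 1970.

[9] L. Breiman. Bagging predictors. *Mach. Learn.*, 24(2), 1996.

[10] E. Dynkin. The optimum choice of the instant for stopping a Markov process. *Soviet Math. Dokl.*, 4, 1963.

[11] M. Garbea, R. Patel, and E. Pountourakis. Knapsack secretary is not $1/e$-competitive. arXiv:2607.24198, 2026.

[12] Z. Huang. Settling the matroid secretary problem. arXiv:2609.30421, 2026.

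[13] N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In *FOCS*, 1982.

[14] T. Kesselheim, K. Radke, A. Tönnis, and B. Vöcking. Primal beats dual on online packing LPs in the random-order model. *SIAM J. Comput.*, 47(5):1939–1964, 2018.

[15] R. D. Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. In *SODA*, pages 630–631, 2005.

[16] M. Klimm and M. Knaack. Generalized assignment and knapsack problems in the random-order model. arXiv:2504.01486, 2025.

[17] D. Lindley. Dynamic programming and decision theory. *Appl. Statist.*, 10, 1961.

[18] S. Liu and X. Li. Online bin packing with known $T$. arXiv:2112.03200, 2021.

[19] F. Móricz. Moment inequalities and the strong laws of large numbers. *Z. Wahrsch. Verw. Gebiete*, 35, 1976.

[20] D. Naori and D. Raz. Online multidimensional packing problems in the random-order model. In *ISAAC*, pages 10:1–10:15, 2019.

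[21] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[22] W. T. Rhee and M. Talagrand. On line bin packing with items of random size. *Math. Oper. Res.*, 18(2), 1993.

[23] J. A. Soloff, R. F. Barber, and R. Willett. Bagging provides assumption-free stability. arXiv:2301.12600, 2023.

[24] Optimal online bin packing under prophet, random-order, and learning-from-samples models. arXiv:2612.34286, 2026.
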